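\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\en}{\mathsf e}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Optimal time scale of the two-level approximation]{The optimal time scale of the two-level approximation for the nonlinear Schr\"odinger equation with double well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the one-dimensional cubic Schr\"odinger equation with a symmetric double well in the semiclassical limit, for initial states in the span of the two lowest eigenvectors. We determine for how long the two-level approximation is valid, without restricting the ratio between the nonlinearity and the splitting $2\omega$. When this ratio is fixed and non-zero, the approximation holds for all states off the separatrix if and only if $t\ll\hbar^2/(\omega^2|\log\hbar|)$. A renormalization of its two coefficients extends it to exponentially longer times. For an attractive nonlinearity we also prove that self-trapping lasts for all time.
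\end{abstract}

\maketitle

\section{Introduction}

A standard model for the competition between tunnelling and self-interaction is the Gross--Pitaevskii equation
\begin{equation}\label{gp}
i\hbar\dot\psi=H_0\psi+\epsilon|\psi|^2\psi,\qquad H_0=-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}+V,
\end{equation}
where $V$ is a symmetric double well. Let $2\omega$ be the distance between the two lowest eigenvalues of $H_0$, which is exponentially small in $1/\hbar$. Let $\varphi_R,\varphi_L$ be the associated single-well states, and $c=\int\varphi_R^4\,dx$. We use the parameters
\begin{equation}\label{par}
\mu=\frac\omega\hbar,\quad g=\frac{\epsilon c}\hbar,\quad \eta=\frac g\mu,\quad \beta=\mu+|g|,\quad \Lambda=|\log\hbar|,\quad \rho=|g|\,(|g|+\mu\Lambda).
\end{equation}
For $\epsilon=0$ a combination of $\varphi_R$ and $\varphi_L$ beats between the wells with period $\pi/\mu$. Sacchetti \cite[Theorem 3]{S1} proved that, for such initial states and bounded $\eta$, the amplitudes $a=(a_R,a_L)$ of $\psi$ on $\varphi_R,\varphi_L$ follow the solution $b$ of an exactly solvable two-level system during a bounded number of beating periods.

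Here we find the true time of validity of this approximation. We keep the assumptions of \cite{S1} on the potential and on the initial state, and we replace the bound on $\eta$ by the weaker condition that $g$ be small. The main result (Theorem \ref{main}) states that, off the separatrix of the two-level system,
\[
|a(t)-b(t)|\le C\rho|t|\qquad\text{for all }t\in\R .
\]
The time scale $1/\rho$ is optimal in every regime of $\eta$ (Theorem \ref{opt}). For fixed $\eta\ne0$ it amounts to $\hbar/(\omega|\log\hbar|)$ beating periods. The breakdown is due to a shift of the two coefficients of the two-level system. Once they are corrected, and again for fixed $\eta\neq0$, the solution is followed up to a phase for $t\ll\mu^{-2-\alpha/2}$, and it stays near the two-level orbit for $t\lesssim\mu^{-2-\alpha}$. Here $\alpha<1/2$ is arbitrary, and any $\alpha<1$ is allowed if $V$ grows at least quadratically.

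The theorem of \cite{S1} was extended to dimension two and to other powers in \cite{S2}. The closest later results are those of Bambusi and Sacchetti. In \cite{BS1} they use the conservation laws to show that the two-dimensional eigenspace is almost invariant for all time, with an error of order $|\epsilon|^{1/2}$ up to powers of $\hbar$. They point out that their comparison with the two-level system does not go beyond times $\epsilon^{-1}$. In \cite{BS2}, for smooth potentials growing at least quadratically, they construct a manifold that is almost invariant for times exponentially long in the inverse size of the perturbation. Those times require initial states exponentially close to the manifold. For the initial states of \cite{S1}, Corollaries 2 and 4 of \cite{BS2} give closeness to the two-level \emph{orbit} for times $\omega^{-2}$, up to powers of $\hbar$. For the same potentials we reach $\omega^{-3+\sigma}$ for any $\sigma>0$. Related shadowing theorems near the symmetry breaking bifurcation are proved in \cite{MW,GMW,PP}.

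Finally, corrected tunnelling and interaction coefficients have been proposed on formal and numerical grounds in \cite{AB,JCC}. The almost conservation of the energy of a fast subsystem without non-resonance conditions is known for a fixed finite number of fast frequencies \cite{GHL,BGPP}. In our problem the spectrum above the doublet may even be continuous or dense, and we use instead a Fourier multiplier in time adapted to that spectrum (Lemma \ref{work}). The elimination of oscillating terms that precedes it is standard averaging.

The plan is the following.

Section 2 contains the assumptions and the asymptotics of the overlap of the single-well states, from which the logarithm originates.

Section 3 collects the consequences of the conservation laws.

In Section 4 we study the two-level system and compute its renormalized coefficients.

In Section 5 we prove the main result and its optimality.

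In Section 6 we return to the beating motion. For an attractive nonlinearity its destruction is permanent (Theorem \ref{forever}). For both signs we find the first correction to the critical value $|\eta|=4$ (Theorem \ref{thr}).

\section{Assumptions and preliminary results}

By rescaling $x$ and shifting the energy we take $m=1$ and $\min V=0$. Throughout, $\hbar$ is small, and $C$ is a positive constant independent of $\hbar$, $\epsilon$, $t$ and of the initial state. We write $O(\zeta)$ for a quantity bounded by $C|\zeta|$. The $L^2$ norm is $\|\cdot\|$, and $(u,v)=\operatorname{Re}\int\bar uv$ is the \emph{real} scalar product.

\subsection{Assumptions on the potential}

\begin{hypothesis}\label{hV}
$V\in C^2(\R)$ is even and non-negative, and vanishes only at two points $\pm x_0$, $x_0>0$. Moreover $\nu^2:=V''(x_0)>0$, with $\nu>0$, and $\liminf_{|x|\to\infty}V(x)>0$.
\end{hypothesis}

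We put $\alpha_0=1$ if $\liminf_{|x|\to\infty}V(x)/x^2>0$, and $\alpha_0=1/2$ otherwise.

Let $\Omega\mp\omega$ be the two lowest eigenvalues of $H_0$. We make the unitary change of variable $x=\hbar^{1/2}y$ and remove the phase $e^{-i\Omega t/\hbar}$. Equation \eqref{gp} becomes
\begin{equation}\label{nls}
i\dot\psi=H\psi+\lambda N(\psi),\qquad H=-\tfrac12\partial_y^2+U-\Omega/\hbar,\qquad N(\psi)=|\psi|^2\psi,
\end{equation}
where $U(y)=V(\hbar^{1/2}y)/\hbar$ and $\lambda=\epsilon\hbar^{-3/2}$. The wells are at $\pm y_0$, with $y_0=x_0\hbar^{-1/2}$. From now on all functions are functions of $y$.

Let $\varphi_1,\varphi_2$ be the normalized eigenvectors of $H$ with eigenvalues $-\mu,\mu$. The first is even and positive, the second is odd and positive for $y>0$. Let
\[
\varphi_{R,L}=(\varphi_1\pm\varphi_2)/\sqrt2,\qquad c_0=\int\varphi_R^4\,dy,
\]
so that $g=\lambda c_0$. Let $\Pi_c$ be the projection onto $\{\varphi_1,\varphi_2\}^\perp$ and $A$ the restriction of $H$ to $\Ran\Pi_c$. We use the following standard facts; see \cite{Si,HS} and \cite[Section 2]{S1}.

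\begin{lemma}\label{lin}
As $\hbar\to0$ we have $\Omega/\hbar\to\nu/2$, $0<\mu\le Ce^{-1/(C\hbar)}$ and $A\ge1/C$. The function $\varphi_R(y_0+\cdot)$ tends to $(\nu/\pi)^{1/4}e^{-\nu y^2/2}$ in $L^2$ and uniformly.
\end{lemma}

In particular $\lambda$ and $g$ are comparable. Let $\X$ be the energy space, with norm
\[
\|u\|_\X^2=\int\tfrac12|u'|^2+(1+U)|u|^2 ,
\]
and let $\X_c=\Pi_c\X$. Uniformly in $\hbar$, $\X$ is an algebra embedded in $H^1\subset L^\infty$, the $\varphi_j$ are bounded in $\X$, and $(Au,u)$ is comparable to $\|u\|_\X^2$ on $\X_c$.

\subsection{Overlap of the single-well states}
The corrections to the two-level system are governed by the two numbers
\[
s=\frac1{c_0}\int\varphi_R^3\varphi_L,\qquad \gamma=\frac1{c_0^2}(F_R,A^{-1}F_R),\qquad\text{where }F_{R,L}=\Pi_c\varphi_{R,L}^3 .
\]

\begin{lemma}\label{over}
We have $\|\varphi_R\varphi_L\|_{L^1\cap L^\infty}+\|\varphi_L\|_{L^2(y_0,\infty)}\le C\mu\Lambda$ and
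\begin{equation}\label{s}
s=-\frac{\mu\Lambda}{2\nu}\,(1+o(1)).
\end{equation}
\end{lemma}

\begin{proof}
On $y\ge0$ let $f=\varphi_2/\varphi_1$, $f_0=f(y_0)$ and $q=\varphi_1^2(f_0^2-f^2)$. Then $f(0)=0$, $f_0\to1$, and
\begin{equation}\label{q}
2\varphi_R\varphi_L=q-(f_0^2-1)\varphi_1^2,\qquad f_0^2-1=2\int_0^\infty q .
\end{equation}
Integrating the derivative of the Wronskian gives
\begin{equation}\label{wr}
\varphi_1^2f'=4\mu P,\qquad P(y)=\int_y^\infty\varphi_1\varphi_2 .
\end{equation}

Let first $0\le y\le y_0$ and $r=y_0-y$. Here $1/5\le P\le1/2$. The function $p=\varphi_1'/\varphi_1$ solves $p'+p^2=2U+O(1)$ with $p(0)=0$, and $U\ge r^2/C$. Comparison on $[0,y]$ gives $p(y)\ge(r/C)\tanh(ry/C)$ when $r$ exceeds a constant $r_0$. For $r\le r_0$, $\varphi_1$ is comparable to $1$. Therefore
\begin{equation}\label{mono}
\varphi_1^2(y)\le Ce^{-r(y'-y)/C}\varphi_1^2(y'),\qquad 0\le y\le y'\le y_0 .
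\end{equation}
With \eqref{wr} this yields $0\le q\le C\mu/(1+r)$. It also yields $f'(y')\le Cf'(y)$, hence $f'(y')\le C/y'$, and so $f_0-f(y)\le Cr/y_0$ for $r\le y_0/2$.

Suppose that $r\to\infty$ and $r/y_0\to0$. Then $f\to1$, $P\to1/2$ and $2U\sim\nu^2r^2$. Regard $\hat p=p/(\nu r)$ and $\hat q=\nu rq/\mu$, evaluated at $y+\sigma/(\nu r)$, as functions of $\sigma$. On intervals exhausting $\R$ we have $\hat p\ge0$ and $\hat p'=1-\hat p^2+o(1)$, so $\hat p\to1$ locally uniformly. Since $q'=2pq-8\mu fP$, any limit of $\hat q$ is a bounded solution of $\hat q'=2\hat q-4$ on $\R$. Thus $\hat q\to2$, that is $q\sim2\mu/(\nu r)$. Together with the upper bound on $q$ this gives
\[
\int_0^{y_0}q\sim\frac{2\mu}\nu\log y_0\sim\frac{\mu\Lambda}\nu .
\]

For $y>y_0$ consider $u=(\varphi_2-f_0\varphi_1)1_{y>y_0}\in\X$, which satisfies $((H+\mu)u,u)=2\mu(\varphi_2,u)$. Since $\int_{y_0}^\infty(\varphi_1^2+\varphi_2^2)\to1/2$, we have $\|\Pi_cu\|^2\ge\|u\|^2/3$. Hence $\|u\|_\X\le C\mu$, and $q=-u(\varphi_2+f_0\varphi_1)$ is $O(\mu)$ in $L^1\cap L^\infty(y_0,\infty)$.

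By \eqref{q}, $f_0^2-1\sim2\mu\Lambda/\nu$. The stated bounds follow from \eqref{q} and from the identity $\sqrt2\varphi_L=(1-f_0)\varphi_1-u$ on $y>y_0$. Finally, by symmetry,
\[
c_0s=\int_0^\infty\varphi_R\varphi_L(\varphi_1^2+\varphi_2^2)=-\tfrac14(f_0^2-1)(c_0+o(1))+O(\mu).\qedhere
\]
\end{proof}

\begin{lemma}\label{cross}
We have $1/C\le\gamma\le C$ and $(F_R,A^{-1}F_L)=O(\mu\hbar^{-2})$.
\end{lemma}

\begin{proof}
The cube of a Gaussian is not proportional to it, so $\|F_R\|\ge1/C$. The first claim follows from $\|F_R\|^4\le(F_R,AF_R)(F_R,A^{-1}F_R)$ and $A\ge 1/C$.

For the second we may replace $A^{-1}$ by $(A+\mu)^{-1}$. For real $F\in\Ran\Pi_c$ let $\Psi_F(y)=\int_y^\infty\varphi_1F$. The function $u=(A+\mu)^{-1}F$ satisfies $\varphi_1^2(u/\varphi_1)'=2\Psi_F$. The ground state representation of $H+\mu$ then gives
\begin{equation}\label{gs}
(F,(A+\mu)^{-1}\tilde F)=2\int_\R\Psi_F\Psi_{\tilde F}\,\varphi_1^{-2}.
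\end{equation}
Write $\Psi_{R,L}=\Psi_{F_{R,L}}$. Since $\Psi_R(y)=-\Psi_L(-y)$, it suffices to integrate over $y>0$. There $\varphi_1\le\sqrt2\varphi_R$ and $|F_L|\le C(|\varphi_L|+|s|\varphi_R)$, so $|\Psi_L|\le C\mu\Lambda$ by Lemma \ref{over}.

On $[0,y_0]$ we have $|F_R|\le C\varphi_1$, so \eqref{mono} gives $|\Psi_R|\le C\mu\Lambda+Cy_0\varphi_1^2$. Also $\mu\int_0^{y_0}\varphi_1^{-2}\le C$ by \eqref{wr}. This interval therefore contributes $O(\mu\Lambda(\Lambda+y_0^2))$.

Let $F$ be the even function that equals $F_L$ on $(y_0,\infty)$, is a multiple of $\varphi_1$ on $[0,y_0]$, and is orthogonal to $\varphi_1$. Then $F\in\Ran\Pi_c$, $\|F\|\le C\mu\Lambda$, and $\Psi_F=\Psi_L$ on $(y_0,\infty)$. By the Schwarz inequality and \eqref{gs}, this half-line contributes at most $C\|F_R\|\|F\|\le C\mu\Lambda$.
\end{proof}

\subsection{Assumptions on the parameter and on the initial state}
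For $a\in\C^2$ let $|a|$ be the Euclidean norm and $\phi_a=a_R\varphi_R+a_L\varphi_L$.

\begin{hypothesis}\label{hD}
$0<|g|\le g^\star$ for a small constant $g^\star$, and $\psi(0)=\phi_{a(0)}$ with $|a(0)|=1$.
\end{hypothesis}

Thus $|\epsilon|$ is at most a small multiple of $\hbar^{3/2}$, and $\eta$ is unrestricted. Both hypotheses are in force in the rest of the paper.

\section{Global existence and a priori estimates}

We write $\psi(t)=\phi_{a(t)}+\psi_c(t)$ with $\psi_c=\Pi_c\psi$, and we set
\[
\mathcal E(\psi)=(H\psi,\psi)+\frac\lambda2\int|\psi|^4,\qquad h_0(a)=\mathcal E(\phi_a).
\]
The bound on $\psi_c$ below is essentially that of \cite{BS1}. We also need the one-sided bound on $h_0$.

\begin{theorem}\label{apriori}
Equation \eqref{nls} has a unique solution $\psi\in C(\R;\X)$, and it conserves $\|\psi\|$ and $\mathcal E(\psi)$. For all $t\in\R$,
\begin{equation}\label{oneside}
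\|\psi_c(t)\|_\X^2\le C\beta,\qquad h_0\big(a(t)/|a(t)|\big)\le h_0(a(0))+Cg^2 .
\end{equation}
\end{theorem}

\begin{proof}
Since $e^{-itH}$ is unitary on the algebra $\X$, local existence and the conservation laws are standard. From $\int|\psi|^4\le C\|\psi\|_\X$ we get $\|\psi\|_\X\le C$, so the solution is global. Then
\[
h_0(a(0))=\mathcal E(\psi)\ge h_0(a)+(A\psi_c,\psi_c)-C|g|\,\|\psi_c\|_\X\ge h_0(a)+C^{-1}\|\psi_c\|_\X^2-Cg^2 .
\]
As $h_0=O(\beta)$, the first bound follows. Since $|a|^2=1-\|\psi_c\|^2$, replacing $a$ by $a/|a|$ changes $h_0$ by $O(\beta\|\psi_c\|^2)$. This is absorbed by the positive term.
\end{proof}

\section{Two-level approximation and its renormalization}

For a real function $k$ on $\C^2$ let $X_k=-i\partial k/\partial\bar a$ be its Hamiltonian vector field. Put
\[
M=|a|^2,\qquad S_1+iS_2=2\bar a_Ra_L,\qquad z=|a_R|^2-|a_L|^2 .
\]
The vector $S=(S_1,S_2,z)$ has length $M$ and determines $a$ up to a phase. The \textbf{two-level approximation} is the solution of
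\begin{equation}\label{two}
\begin{cases}
i\dot b_R=-\mu b_L+g|b_R|^2b_R,\\
i\dot b_L=-\mu b_R+g|b_L|^2b_L,
\end{cases}
\qquad b(0)=a(0),
\end{equation}
whose Hamiltonian is $h=-\mu S_1+\frac g4(M^2+z^2)$. We denote by $\tilde b$ and $\tilde h$ the solution and the Hamiltonian of the same system with the \textbf{renormalized coefficients}
\begin{equation}\label{ren}
\tilde\mu=\mu-gs,\qquad\tilde g=g-3\gamma g^2 .
\end{equation}
By Lemmas \ref{over} and \ref{cross}, $|\tilde\mu-\mu|+|\tilde g-g|$ is comparable to $\rho$, and $\rho/\beta\le|g|+\mu\Lambda$ is small.

\subsection{The effective Hamiltonian}
A \emph{polynomial of size $\zeta$} is a polynomial in $a,\bar a$ of bounded degree whose coefficients, in $\C$ or in $\X$, are $O(\zeta)$. In identities between polynomials, $O(\zeta)$ stands for such a polynomial. Let
\[
v^0_a=-\lambda A^{-1}\Pi_cN(\phi_a),\qquad L_au=2|\phi_a|^2u+\phi_a^2\bar u .
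\]
The operator $L_a$ is real-linear and symmetric for $(\cdot,\cdot)$. For $u\in\X_c$, expanding the energy and completing the square gives
\begin{equation}\label{split}
\mathcal E(\phi_a+u)=h_1(a)+Q(a,u)+G(a,u),
\end{equation}
where $h_1=h_0-(Av^0,v^0)$ and
\[
Q=(A(u-v^0_a),u-v^0_a)+\lambda(L_au,u),\qquad G=2\lambda(\phi_a,N(u))+\frac\lambda2\int|u|^4 .
\]

\begin{lemma}\label{eff}
We have $h_1=h+O(\rho)$. For every $\alpha\in(0,1)$,
\begin{equation}\label{h1}
h_1=\tilde h+(M-1)k_1(a)+k_2(M)+O(g\beta^{1+\alpha}),
\end{equation}
where $k_1$ and $k_2$ are real polynomials of size $\rho$.
\end{lemma}

\begin{proof}
Since $|\phi_a|^2=|a_R|^2\varphi_R^2+|a_L|^2\varphi_L^2+S_1\varphi_R\varphi_L$, Lemma \ref{over} gives
\begin{equation}\label{h0}
h_0=h+gsMS_1+O(g\mu^2\Lambda^2).
\end{equation}
This proves the first claim, because $(Av^0,v^0)=O(g^2)$. In $L^2$ we have $\Pi_cN(\phi_a)=|a_R|^2a_RF_R+|a_L|^2a_LF_L+O(\mu\Lambda)$. By Lemma \ref{cross},
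\[
(Av^0,v^0)=\tfrac14\gamma g^2(M^3+3Mz^2)+O(g^2\mu\hbar^{-2}).
\]
As $\mu\hbar^{-2}\le C\beta^\alpha$, we obtain \eqref{h1} with $k_1=gsS_1-\frac34\gamma g^2z^2$ and $k_2=\frac14\gamma g^2(3M^2-M^3)$.
\end{proof}

\subsection{The two-level flow}
In this subsection $\mu$ and $g$ are arbitrary real numbers and $\beta=|\mu|+|g|>0$. The explicit solution recalled here is well known \cite{RSFS,S1}. On $M=1$, system \eqref{two} gives
\begin{equation}\label{bloch}
\dot S_1=-gzS_2,\qquad\dot S_2=z(2\mu+gS_1),\qquad\dot z=-2\mu S_2,
\end{equation}
and it conserves $\en=h-g/4=-\mu S_1+gz^2/4$. Setting
\[
B=2\mu^2-g\en,\qquad\Delta=\sqrt{B^2+g^2(\mu^2-\en^2)},
\]
we find $\dot z^2=4(\mu^2-\en^2)-2Bz^2-g^2z^4/4$. The roots of the right-hand side are $z^2=4(-B\pm\Delta)/g^2$.

If $B+\Delta>0$, then $|\en|\le|\mu|$ and $\Delta>0$. The level set of $\en$ is a single orbit, on which $z$ oscillates symmetrically (\emph{beating}). If $B+\Delta<0$, which means $|\en|>|\mu|$, the level set consists of two orbits exchanged by $R\leftrightarrow L$, on which $z$ does not vanish (\emph{self-trapping}). In the two cases $S$ has the period
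\begin{equation}\label{period}
\mathcal T=\int_0^{2\pi}\frac{d\vartheta}{\sqrt{2\Delta\cos^2\vartheta+(B+\Delta)\sin^2\vartheta}},\qquad
\mathcal T=\int_0^{2\pi}\frac{d\vartheta}{2\sqrt{-B+\Delta\cos\vartheta}},
\end{equation}
respectively. This remains true at equilibria and for $\mu g=0$. The second integral is even in $\Delta$, so $\mathcal T$ is a smooth function of $(\mu,g,S)$ off the \emph{separatrix} $B+\Delta=0$. The equilibria off the separatrix are non-degenerate extrema of $\en$, with linearized frequency $\sqrt{2B}$ or $2\sqrt{-B}$.

We call the initial state \textbf{$\delta$-regular} if $|B+\Delta|\ge\delta\beta^2$. For $\psi(0)=\varphi_R$ we have $\Delta=2\mu^2$ and $B+\Delta=4\mu^2-g^2/4$, so this state lies on the separatrix only for $|\eta|=4$.

\begin{lemma}\label{shadow}
Let $b$ solve the equations \eqref{two}, with $b(0)$ a $\delta$-regular unit vector. Let $a$ be a $C^1$ curve with $|a|\le2$ such that, on $[0,T]$,
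\[
|a(0)-b(0)|+\big||a|-1\big|+\beta^{-1}|h(a)-h(b(0))|+\beta^{-1}|\dot a-X_h(a)|\le r .
\]
Then $|a(t)-b(t)|\le C_\delta\,r\,(1+\beta t)$ on $[0,T]$.
\end{lemma}

\begin{proof}
By rescaling time we take $\beta=1$. Then $(\mu,g,b(0))$ ranges over a compact set disjoint from the separatrix. We may assume that $r$ is small and, replacing $a$ by $a/|a|$, that $|a|=1$.

After the time $\mathcal T$ the flow multiplies a unit vector by a number $\Theta$ of modulus one. Off the separatrix $\Theta$ is a smooth function of $(\mu,g,S)$, invariant under the flow and under $R\leftrightarrow L$. It therefore depends on $S$ only through $\en$. By flow invariance its gradient on the sphere vanishes at the equilibria. Since these are non-degenerate, $|\nabla\Theta|\le C|\nabla\en|$. Hence $\Theta$, like $\mathcal T$, is a uniformly Lipschitz function of $\en$ near $\en(b(0))$.

Let $\mathcal T_0,\Theta_0$ be the values at $b(0)$. Gronwall's lemma over one period gives
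\[
a((n+1)\mathcal T_0)=\Theta_0\,a(n\mathcal T_0)+O(r).
\]
Since $|\Theta_0|=1$, we get $a(n\mathcal T_0)=b(n\mathcal T_0)+O((n+1)r)$. One more application of Gronwall's lemma covers the intermediate times.
\end{proof}

\section{Stability of the two-level approximation on the optimal time scale}

We can now state the main result.

\begin{theorem}\label{main}
Fix $0<\alpha<\alpha_0$ and $\delta>0$, and let $T_\alpha=|g|^{-1}\beta^{-1-\alpha}$. There are $\hbar^\star,g^\star,C>0$, depending only on $V,\alpha,\delta$, such that the following holds for $\hbar\le\hbar^\star$ and $0<|g|\le g^\star$.
\begin{itemize}
\item[\it i.] For $|t|\le T_\alpha$,
\begin{equation}\label{m1}
\|\psi_c(t)\|_\X\le C|g|,\qquad|\tilde h(a(t))-\tilde h(a(0))|\le C|g|\beta^{1+\alpha}(1+|g|\beta|t|).
\end{equation}
\item[\it ii.] For all $t\in\R$, $|a(t)-b(t)|\le C\rho|t|e^{C\beta|t|}$. If the initial state is $\delta$-regular, then
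\begin{equation}\label{m2}
|a(t)-b(t)|\le C\rho|t|,\qquad\|\psi(t)-\phi_{b(t)}\|_\X\le C(|g|+\rho|t|).
\end{equation}
\item[\it iii.] If the initial state is $\delta$-regular and $|t|\le T_\alpha$, then
\begin{equation}\label{m3}
\min_{\theta\in\R}|a(t)-e^{i\theta}\tilde b(t)|\le C|g|\beta^\alpha(1+\beta|t|)(1+|g|\beta|t|).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
By time reversal we consider $t\ge0$. We argue by continuity, and suppose that
\begin{equation}\label{boot}
\|\psi_c(t)\|_\X\le C_0|g|\qquad\text{for }0\le t\le T.
\end{equation}
Until $C_0$ is fixed, constants may depend on it.

Let $D$ be the derivative in the variable $a$ along $X_{h_1}$. It multiplies the size of a polynomial by $\beta$. By \eqref{split}, $\dot a=X_{h_1}(a)-i\partial_{\bar a}(Q+G)(a,\psi_c)$. Using \eqref{boot} and the antisymmetry of the Poisson bracket, we obtain
\begin{equation}\label{adot}
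\dot a=X_{h_1}(a)+O(g^2),\qquad\frac d{dt}h_1(a)=-(DQ)(a,\psi_c)+O(g^4\beta).
\end{equation}
In $DQ$ the second argument of $Q$ is held fixed. We first remove the part of $\psi_c$ that follows $a$.

\begin{lemma}\label{slave}
There is an $\X_c$-valued polynomial $v=v^0+O(g\beta)$ such that $w=\psi_c-v_{a(t)}$ satisfies, on $[0,T]$,
\begin{equation}\label{weq}
i\dot w=Aw+\lambda\Pi_cL_aw+O(g^3),
\end{equation}
with the remainder measured in $\X$. For every $\X$-valued polynomial $Z$ of size $\zeta$ there is a polynomial $Y$ of size $\zeta$ with
\begin{equation}\label{osc}
(Z_a,w)=\frac d{dt}(Y_a,iw)+O(\zeta g^3).
\end{equation}
Moreover,
\begin{equation}\label{balance}
h_1(a(T))-h_1(a(0))=-\lambda\int_0^T((DL)_aw,w)\,dt+O(g^2\beta+g^4\beta T).
\end{equation}
\end{lemma}

\begin{proof}
On $\X_c$-valued polynomials consider $\mathcal A=A-iD+\lambda\Pi_cL_a$. Write $\mathcal A=\mathcal A_0+\mathcal A_1$ with $\mathcal A_0=A-iD_0$, where $D_0$ is the derivative along the linear field $X_{-\mu S_1}$. The operator $D_0$ preserves the degree and multiplies sizes by $\mu$, so $\mathcal A_0$ has a bounded inverse given by a Neumann series. The operator $\mathcal A_1$ multiplies sizes by $g$. Hence $\mathcal R=\mathcal A_0^{-1}(1-\mathcal A_1\mathcal A_0^{-1})$ satisfies
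\[
\mathcal A\mathcal RZ=Z+O(g^2\zeta),\qquad\mathcal RZ=A^{-1}Z+O(\beta\zeta)
\]
for $Z$ of size $\zeta$. Put $v=-\lambda\mathcal R\Pi_cN(\phi_a)$. Then $v=v^0+O(g\beta)$ and
\begin{equation}\label{veq}
iDv=A(v-v^0)+\lambda\Pi_cL_av+O(g^3).
\end{equation}
By \eqref{nls} and \eqref{boot}, $i\dot\psi_c=A(\psi_c-v^0)+\lambda\Pi_cL_a\psi_c+O(g^3)$. By \eqref{adot}, $\frac d{dt}v_a=Dv+O(g^3)$. Subtraction gives \eqref{weq}.

With $Y=\mathcal R\Pi_cZ$, equations \eqref{adot} and \eqref{weq} give $\frac d{dt}(Y,iw)=(\mathcal AY,w)+O(\zeta g^3)$, which implies \eqref{osc}.

Next,
\[
(DQ)(a,v+w)=(DQ)(a,v)+(Z,w)+\lambda((DL)w,w),
\]
where $Z=-2ADv^0+2\lambda(DL)v$ has size $g\beta$. By \eqref{osc}, the integral of $(Z,w)$ over $[0,T]$ is $O(g^2\beta+g^4\beta T)$. The polynomial $k(a)=Q(a,v_a)$ has size $g^2\beta$. By the chain rule and \eqref{veq},
\[
Dk=(DQ)(a,v)+2(iDv,Dv)+O(g^4\beta),
\]
and $(iDv,Dv)=0$. So $(DQ)(a,v)=\frac d{dt}k(a)+O(g^4\beta)$, and \eqref{balance} follows from \eqref{adot}.
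\end{proof}

The obvious bound for the integral term in \eqref{balance} is $Cg^2\cdot|g|\beta T$, which would confine the argument to times of order $(|g|\beta)^{-1}$. The next lemma gains a power of $\beta$.

\begin{lemma}\label{work}
Let $0<\sigma<1/2$ and $K=\beta^{\alpha_0-\sigma}$. Then
\[
\Big|\lambda\int_0^T((DL)_aw,w)\,dt\Big|\le C_\sigma\,g^2K\,(1+|g|\beta T).
\]
\end{lemma}

\begin{proof}
We may assume $T\ge4/\beta$. Put $\ell=\beta^{1-\sigma}$, so that $\beta\le\ell\le K$, and fix an integer $n\ge1/\sigma$. Fourier transforms are taken in $t$, with dual variable $\xi$. We write $\lla u_1,u_2\rra=\int_\R(u_1,u_2)\,dt$, and $\|\cdot\|_{t,y}$ for the associated norm.

\smallskip
\emph{Step 1: band-limited coefficients.} Let $\Phi=(\varphi_1^2+\varphi_2^2)^{1/2}$. We can write $L_a$ as a finite sum $\sum_kp_k(a)L_k$. Here the $p_k$ are real quadratic polynomials, and each $L_k$ sends $u$ to $\varphi_i\varphi_j$ times one of $u$, $\bar u$, $i\bar u$. Each $L_k$ is symmetric, bounded on $\X$, and of the form $\Phi J_k\Phi$ with $\|J_k\|\le1$ on $L^2$.

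Take a real even Schwartz function $\kappa$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Let $\tilde p_k$ be the convolution of $1_{[0,T]}\,p_k(a(\cdot))$ with $\ell\kappa(\ell\,\cdot)$, and let $\tilde L(t)=\sum_k\tilde p_k(t)L_k$. The $\tilde p_k$ are bounded and have frequencies in $[-\ell,\ell]$. We claim that
\begin{equation}\label{filter}
\tilde p_k=p_k(a)+O(\beta),\qquad\partial_t\tilde p_k=(Dp_k)(a)+O(\beta^2)\qquad\text{on }[1/\beta,T-1/\beta].
\end{equation}
Indeed, by \eqref{adot}, for $|t'-t|\le1/\beta$ the point $a(t')$ is within $C\beta$ of the trajectory of $X_{h_1}$ through $a(t)$. Along that trajectory the $j$-th derivative of a polynomial of size $\zeta$ is $O(\zeta\beta^j)$. The moments of $\kappa$ of positive order vanish, $\kappa$ decays rapidly, and $\beta/\ell=\beta^\sigma$. By Taylor's formula of high order, the convolution reproduces the value of such a polynomial at $a(t)$ up to $O(\zeta\beta)$. We apply this to $p_k$ and to $Dp_k$, and use $\frac d{dt}p_k(a)=Dp_k+O(g^2)$. The boundary terms at $0$ and $T$ are smaller than any power of $\beta$. This proves \eqref{filter}.

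Let $\theta(t)$ vanish outside $[1/\beta,T-1/\beta]$, equal $1$ on $[2/\beta,T-2/\beta]$, and be linear in between. Put $W=\theta w/g$. By \eqref{weq} and \eqref{filter},
\begin{equation}\label{W}
(i\partial_t-A)W=\lambda\Pi_c\tilde LW+F_1+F_2\qquad\text{on }\R .
\end{equation}
Here $F_1$ is supported in $[0,T]$ and $\|F_1\|_\X\le C|g|\beta$. The term $F_2=i\dot\theta w/g$ is supported in two intervals of length $1/\beta$ and $\|F_2\|_\X\le C\beta$. Also $\|W\|_\X+\|\dot W\|_{\X^*}\le C$. By \eqref{filter},
\[
g^{-2}\lambda\int_0^T((DL)_aw,w)\,dt=\lambda\lla(\partial_t\tilde L)W,W\rra+O(|g|+|g|\beta^2T).
\]
It therefore suffices to bound the first term on the right by $CK(1+|g|\beta T)$.

\smallskip
\emph{Step 2: exceptional frequencies.} We construct a set $\mathcal B=-\mathcal B\subset\R$ and a number $\ell_0\in\{0,\ell\}$ with two properties. First, for $\xi\notin\mathcal B$ the operator $R_\xi=(i\ell_0-\xi-A)^{-1}\Pi_c$ satisfies
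\begin{equation}\label{good}
\|R_\xi\|\le1/\ell,\qquad\ell_0^2\|\Phi R_\xi\|^2\le\beta^{\alpha_0}.
\end{equation}
Second, the set $\mathcal B'=\{\xi:\dist(\xi,\mathcal B)<(n+1)\ell\}$ satisfies
\begin{equation}\label{meas}
|\mathcal B'\cap[-\Xi,\Xi]|\le CK(1+\Xi)\qquad\text{for all }\Xi>0 .
\end{equation}

If $\alpha_0=1$, then $U\ge(|y|-y_0)^2/C$. Neumann bracketing on unit intervals shows that $A$ has discrete spectrum, with at most $C(1+\Xi)$ eigenvalues below $\Xi$. We take $\ell_0=0$, and for $\mathcal B$ the $\ell$-neighbourhood of the union of the spectra of $A$ and $-A$.

If $\alpha_0=1/2$, we take $\ell_0=\ell$ and introduce the measure $\mathsf m(I)=\tr(\Phi1_I(A)\Pi_c\Phi)$. Since $A^{-1}\Pi_c\le C(1-\frac12\partial_y^2+U)^{-1}\le C(1-\frac12\partial_y^2)^{-1}$, we have
\begin{equation}\label{trace}
\int\frac{d\mathsf m(E)}E\le C\tr\big(\Phi(1-\tfrac12\partial_y^2)^{-1}\Phi\big)\le C\|\Phi\|^2\le C .
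\end{equation}
Define
\[
\varpi(\xi)=\sum_\pm\int\frac{\ell^2\,d\mathsf m(E)}{(E\pm\xi)^2+\ell^2},\qquad\mathcal B=\{\varpi>\beta^{1/2}\}.
\]
Then \eqref{good} holds, even with the Hilbert--Schmidt norm of $\Phi R_\xi$. The integral of the above kernel over $|\xi|\le\Xi$ is at most $\pi\ell$, and at most $C\ell^2/E$ if $E>2\Xi+2$. By \eqref{trace}, $\int_{-\Xi}^\Xi\varpi\le C\ell(1+\Xi)$. A shift of $\xi$ by at most $(n+1)\ell$ changes $\varpi$ by a bounded factor, so $\varpi\ge\beta^{1/2}/C$ on $\mathcal B'$. Chebyshev's inequality gives \eqref{meas}, since $\ell\beta^{-1/2}=K$.

\smallskip
\emph{Step 3: the other frequencies are small in the wells.} Let $P_j$ be the Fourier projection onto $\{\xi:\dist(\xi,\mathcal B)\ge j\ell\}$, and let $m_j=\|\Phi P_jW\|_{t,y}$. These sets are symmetric, so $P_j$ commutes with complex conjugation, and hence with $J_k$. Moreover $P_j\tilde p_k=P_j\tilde p_kP_{j-1}$. For $\xi\notin\mathcal B$, \eqref{W} reads
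\[
\hat W=R_\xi\big(i\ell_0\hat W+\lambda\widehat{\tilde LW}+\hat F_1+\hat F_2\big).
\]
By \eqref{good} and Plancherel's theorem, for $j\ge1$,
\[
m_j\le C\sqrt{\beta^{\alpha_0}T}+C\ell^{-1}\big(\beta m_{j-1}+\beta^2\sqrt T+\sqrt\beta\big).
\]
Since $m_0\le C\sqrt T$ and $(\beta/\ell)^n\le\beta$, iteration gives
\begin{equation}\label{light}
m_n^2\le C(\beta^{\alpha_0}T+\beta^{-1}).
\end{equation}

\smallskip
\emph{Step 4: splitting the time derivative.} Let $\chi(\xi)=\int_0^\xi1_{\mathcal B'}$. This function is odd, $|\chi'|\le1$, and $|\chi(\xi)|\le CK(1+|\xi|)$ by \eqref{meas}. Write $\partial_t=\mathcal M+\mathcal N$, where $\mathcal M$ has the symbol $i\chi(\xi)$. Both $\mathcal M$ and $\mathcal N$ are skew-symmetric and commute with complex conjugation. Therefore
\begin{equation}\label{MN}
\lambda\lla(\partial_t\tilde L)W,W\rra=-2\lambda\lla\tilde LW,\mathcal MW\rra+\lambda\lla[\mathcal N,\tilde L]W,W\rra .
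\end{equation}
The pairings are well defined, since $W$ and $\tilde LW$ belong to $L^2(\R;\X)\cap H^1(\R;\X^*)$.

We pair \eqref{W} with $\mathcal MW$. The left-hand side gives zero, because $((\xi+A)\hat W,i\chi\hat W)=0$ for almost every $\xi$. So the first term on the right of \eqref{MN} equals $2\lla F_1+F_2,\mathcal MW\rra$. From $\|\mathcal MW\|_{L^2(\R;\X^*)}\le CK\sqrt T$ we get
\[
|\lla F_1,\mathcal MW\rra|\le CK|g|\beta T .
\]
For $F_2$, let $I$ be an interval of length $1/\beta$ with centre $t_0$, and write $W=(1+i\beta(t-t_0))W_0$. Then $\|W_0\|_{H^1(\R;\X^*)}\le C\beta^{-1/2}$ and
\[
\mathcal MW=(1+i\beta(t-t_0))\mathcal MW_0+i\beta[\mathcal M,t]W_0 .
\]
The commutator has norm at most $\sup|\chi'|\le1$. Hence $\|\mathcal MW\|_{L^2(I;\X^*)}\le CK\beta^{-1/2}$, and so $|\lla F_2,\mathcal MW\rra|\le CK$.

It remains to bound the last term of \eqref{MN}. Let $\chi_1(\xi)=\xi-\chi(\xi)$. The Fourier kernel of $[\mathcal N,\tilde p_k]$ is a constant times
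\[
(\chi_1(\xi)-\chi_1(\xi'))\,\widehat{\tilde p_k}(\xi-\xi').
\]
It vanishes unless $|\xi-\xi'|\le\ell$ and the segment between $\xi$ and $\xi'$ leaves $\mathcal B'$. Thus $[\mathcal N,\tilde p_k]=P_n[\mathcal N,\tilde p_k]P_n$. If we cut the frequency axis into intervals of length $\ell$, this operator is block tridiagonal. In each block we may subtract a constant from $\chi_1$, after which $|\chi_1|\le2\ell$. Its norm is therefore at most $C\ell$. Using $L_k=\Phi J_k\Phi$ and \eqref{light},
\[
|\lambda\lla[\mathcal N,\tilde L]W,W\rra|\le C|g|\,\ell\,m_n^2\le CK(1+|g|\beta T).\qedhere
\]
\end{proof}

We return to the theorem. Choose $\sigma<\min(1/2,\alpha_0-\alpha)$. Lemmas \ref{slave} and \ref{work}, applied on $[0,t]$, give
\begin{equation}\label{drift}
|h_1(a(t))-h_1(a(0))|\le Cg^2\beta^{\alpha_0-\sigma}(1+|g|\beta t),\qquad0\le t\le T .
\end{equation}
If $T\le T_\alpha$, then \eqref{split}, \eqref{drift} and the conservation of $\mathcal E$ imply
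\[
\big(A(\psi_c-v^0_a),\psi_c-v^0_a\big)\le(Av^0_{a(0)},v^0_{a(0)})+Cg^2\big(|g|+\beta^{\alpha_0-\sigma-\alpha}\big).
\]
Only the last constant depends on $C_0$. Hence there is $C_1$, independent of $C_0$, such that $\|\psi_c\|_\X\le C_1|g|$ on $[0,T]$ once $\beta$ is small enough in terms of $C_0$. We take $C_0=2C_1$. Since $\psi_c(0)=0$, continuity shows that \eqref{boot} holds with $T=T_\alpha$. Now $M=1+O(g^2)$, and \eqref{drift} and \eqref{h1} give the rest of {\it i}.

For {\it ii} we may assume $t\le T_\alpha$, because $\rho T_\alpha\ge1$ and the quantities to be estimated are bounded. By Lemma \ref{eff}, \eqref{adot} and \eqref{drift},
\begin{equation}\label{defect}
\dot a=X_h(a)+O(\rho),\qquad h(a(t))=h(a(0))+O(\rho).
\end{equation}
Gronwall's lemma gives the first estimate, and with it \eqref{m2} for $t\le1/\beta$. For $t\ge1/\beta$ we use Lemma \ref{shadow} with $r=C\rho/\beta$.

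For {\it iii}, each real component of $\partial_{\bar a}(Q+G)(a,\psi_c)$ has the form $(Z_a,w)+O(g^2\beta)$ with $Z$ of size $g$. By \eqref{osc} there is a curve $a^\sharp=a+O(g^2)$ with $\dot a^\sharp=X_{h_1}(a)+O(g^2\beta)$. By \eqref{h1} and $M=1+O(g^2)$,
\[
\dot a^\sharp=X_{\tilde h}(a^\sharp)-i\vartheta(t)a^\sharp+O(g\beta^{1+\alpha}),\qquad\vartheta=k_1(a)+k_2'(M)\in\R .
\]
The initial state is $\delta/2$-regular for $(\tilde\mu,\tilde g)$, since $\rho/\beta$ is small. We apply Lemma \ref{shadow} on $[0,t]$, with these coefficients, to the curve $e^{i\int_0^{\,\cdot}\vartheta}a^\sharp$. By \eqref{m1} we can take $r=C|g|\beta^\alpha(1+|g|\beta t)$, and \eqref{m3} follows.
\end{proof}

We now show that the time $1/\rho$ in \eqref{m2} cannot be improved, even if the global phase is ignored.

\begin{theorem}\label{opt}
Consider any sequence of parameters with $\hbar\to0$ and $0\ne g\to0$. There are a subsequence, a number $\delta>0$ and a fixed $a(0)$, which is $\delta$-regular along the subsequence, such that for every $\tau>0$
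\[
\liminf\ \sup_{0\le t\le\tau/\rho}\ \min_{\theta\in\R}|a(t)-e^{i\theta}b(t)|>0 .
\]
If $\eta$ has a finite limit different from $\pm4$, one can take $\psi(0)=\varphi_R$.

Consequently, along such a sequence, $\sup_{0\le t\le T}\|\psi(t)-\phi_{b(t)}\|\to0$ for all $\delta$-regular states and all $\delta>0$ if and only if $\rho T\to0$.
\end{theorem}

\begin{proof}
Along a subsequence,
\[
(\mu,g)/\beta\to(\mu_0,g_0),\qquad(\tilde\mu-\mu,\tilde g-g)/\rho\to(\mu_1,g_1)\ne0 .
\]
Regard $\mathcal T$ as a function of $(\mu,g)$ at fixed $S(0)$. We look for a point $S(0)$ which, for the coefficients $(\mu_0,g_0)$, is neither an equilibrium nor on the separatrix, and at which the derivative $d$ of $1/\mathcal T$ in the direction $(\mu_1,g_1)$ is not zero.

If $\mu_0>0$, then $g^2=o(\rho)$, so $g_1=0$. At the equilibrium $S_1=\pm1$ with $g_0S_1\ge0$ we have $\mathcal T(\mu,g_0)=2\pi/\sqrt{2\mu(2\mu+|g_0|)}$. Its $\mu$-derivative is not zero, so any other point close enough to this equilibrium will do. For $\varphi_R$, formula \eqref{period} reads
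\[
\mathcal T=\int_0^{2\pi}\frac{d\vartheta}{\sqrt{4\mu^2-\frac14g^2\sin^2\vartheta}}\quad\text{or}\quad\mathcal T=\int_0^{2\pi}\frac{d\vartheta}{\sqrt{g^2-8\mu^2(1-\cos\vartheta)}},
\]
according as $|\eta|<4$ or $|\eta|>4$. In both cases the $\mu$-derivative is not zero.

If $\mu_0=0$, consider the two points $S(0)=(\pm1,0,1)/\sqrt2$. For them
\[
\mathcal T=\pi\big(g^2/8\mp g\mu/\sqrt2\big)^{-1/2}+O(\mu^2)
\]
near $(0,g_0)$. The two gradients at $(0,g_0)$ are linearly independent, so one of the two points has $d\ne0$.

With this choice there is a non-constant continuous function $\mathbf S$ of period $1$ such that, uniformly in $t$,
\[
S(b(t))=\mathbf S\big(t/\mathcal T(\mu,g)\big)+o(1),\qquad S(\tilde b(t))=\mathbf S\big(t/\mathcal T(\tilde\mu,\tilde g)\big)+o(1).
\]
Since $1/\mathcal T$ is homogeneous of degree one, the two arguments differ by $\rho t(d+o(1))$. Choose $\tau'\in(0,\tau)$ such that $\tau'd$ is not a period of $\mathbf S$. Let $t$ run over one period starting at $\tau'/\rho$. Then the maximum of $|S(b)-S(\tilde b)|$ stays bounded away from zero. On the other hand $\rho\ge|g|\beta$, so the right-hand side of \eqref{m3} is $O(\beta^\alpha)$ for $t\le\tau/\rho$. Hence $S(a)=S(\tilde b)+o(1)$, which proves the lower bound. The last assertion follows from it and from \eqref{m2}.
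\end{proof}

\begin{remark}
The term $|g|$ in \eqref{m1} and \eqref{m2} is optimal too. Duhamel's formula gives $\psi_c(t)=-i\lambda t\,\Pi_cN(\psi(0))+O(gt^{3/2})$ in $L^2$, and $\|\Pi_cN(\psi(0))\|\ge1/C$ by Lemma \ref{lin}. So $\|\psi_c(t)\|\ge|g|/C$ at a small fixed time.
\end{remark}

\section{Destruction and persistence of the beating motion}

In this section $(S_1,S_2,z)=S(a(t))$ refers to the exact solution. On $y>0$ we have $\varphi_L^2\le|\varphi_R\varphi_L|$. Lemma \ref{over} and Theorem \ref{apriori} then give, for all $t$,
\[
\int_0^\infty|\psi|^2-\int_{-\infty}^0|\psi|^2=z(t)+O(|g|+\mu\Lambda).
\]

\subsection{The attractive case}
For $g<0$ the two-level orbit is self-trapped exactly when $\en<-\mu$, that is when
\[
J:=z(0)^2-4(1-S_1(0))/|\eta|>0 .
\]
The higher levels can only take energy away from the doublet, and here this works in favour of trapping.

\begin{theorem}\label{forever}
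Let $g<0$. Then $z(t)^2\ge J-C(|g|+\mu\Lambda)$ for all $t\in\R$. In particular $z$ never changes sign if $J>C(|g|+\mu\Lambda)$. If $\psi(0)=\varphi_R$ and $\eta\le-4$, the critical value included, then
\[
z(t)>0\quad\text{and}\quad z(t)^2\ge1-16/\eta^2-C(|g|+\mu\Lambda)\qquad\text{for all }t\in\R .
\]
\end{theorem}

\begin{proof}
Let $(\hat S_1,\hat S_2,\hat z)=S/M$, and recall that $M=1+O(\beta)$. By \eqref{oneside} and \eqref{h0},
\[
\hat z^2\ge z(0)^2-\frac{4\tilde\mu}{|g|}\big(\hat S_1-S_1(0)\big)-C\beta,\qquad\frac{4\tilde\mu}{|g|}=\frac4{|\eta|}-4|s| .
\]
This gives the first claim. For $\psi(0)=\varphi_R$ we use $|\hat S_1|^2\le1-\hat z^2$ and obtain
\[
1-\hat z^2\le\big(4/|\eta|-4|s|\big)^2+C\beta .
\]
The lower bound on $z^2$ follows. The right-hand side is less than $1$. This is clear if $|\eta|\ge8$. If $4\le|\eta|\le8$, then $\beta\le9\mu=o(|s|)$ by \eqref{s}. So $z$ never vanishes.
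\end{proof}

\subsection{The critical value}

\begin{theorem}\label{thr}
Let $\psi(0)=\varphi_R$, let $\eta$ be bounded, and let $0<\alpha<\alpha_0$. Put $\tilde k=\tilde g/(4\tilde\mu)$. For a suitable $C$ and small $\hbar$:
\begin{itemize}
\item[\it i.] if $\tilde k^2\ge1+C\mu$, then $z>0$ on $[-T_\alpha,T_\alpha]$;
\item[\it ii.] if $\tilde k^2\le1-C\mu$, then $z$ takes both values $\pm\sqrt3/2$ on every subinterval of $[-T_\alpha,T_\alpha]$ of length $C\mu^{-1}|\log\mu|$.
\end{itemize}
The transition therefore takes place at
\[
\eta=\pm4+\big(8+o(1)\big)\frac{\omega|\log\hbar|}{\nu\hbar}.
\]
\end{theorem}

\begin{proof}
By \eqref{m1}, $S_1=-\tilde k(1-z^2)+O(\mu)$ for $|t|\le T_\alpha$. Hence
\[
S_2^2=(1-z^2)(1-\tilde k^2+\tilde k^2z^2)+O(\mu).
\]
In case {\it i} this excludes $z=0$.

In case {\it ii} it gives $S_2^2\ge(\mu+z^2)/C$ in the strip $z^2\le3/4$. By \eqref{defect}, equations \eqref{bloch} hold up to $O(\mu^2\Lambda)$. So $z$ crosses the strip monotonically, in a time at most $C\mu^{-1}|\log\mu|$. Outside the strip,
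\[
2\mu+gS_1=2\mu\big(1-2\tilde k^2(1-z^2)+o(1)\big)\ge\mu/2 .
\]
There $|\dot S_2|\ge\mu/C$, so the solution enters the strip again within a time $C/\mu$. This proves {\it ii}.

The last assertion follows from $\tilde k=\frac\eta4(1+\eta s+O(\mu))$ and \eqref{s}.
\end{proof}

\begin{remark}
For $\eta=4$ and $\psi(0)=\varphi_R$ the two-level imbalance is $1/\cosh(2\mu t)>0$, whereas the exact solution falls under case {\it ii}. The approximation then fails after $O(|\log\mu|)$ beating periods. So regularity cannot be dropped in \eqref{m2}, and the logarithmic number of periods that Theorem \ref{main}{\it ii} gives for arbitrary initial states is of the right order.
\end{remark}

\begin{remark}
We do not claim that $T_\alpha$ is optimal, and we have not decided whether self-trapping lasts forever when $g>0$. In that case the trapped orbits lie above the separatrix in energy, so \eqref{oneside} does not protect them. When there is continuous spectrum, radiation is expected to drive the solution away from a periodic two-level orbit eventually \cite{MW,CM}.
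\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} D. Ananikian, T. Bergeman, \emph{The Gross--Pitaevskii equation for Bose particles in a double well potential: two mode models and beyond}, arXiv:cond-mat/0503220.

\bibitem{BGPP} D. Bambusi, A. Giorgilli, S. Paleari, T. Penati, \emph{Normal form and energy conservation of high frequency subsystems without nonresonance conditions}, arXiv:1402.0076.

\bibitem{BS1} D. Bambusi, A. Sacchetti, \emph{Stability of spectral eigenspaces in nonlinear Schr\"odinger equations}, arXiv:math-ph/0608010.

\bibitem{BS2} D. Bambusi, A. Sacchetti, \emph{Exponential times in the one-dimensional Gross--Pitaevskii equation with multiple well potential}, Comm. Math. Phys. 275 (2007), 1--36; arXiv:math-ph/0609083.

\bibitem{CM} S. Cuccagna, J. L. Marzuola, \emph{On instability of some approximate periodic solutions for the full nonlinear Schr\"odinger equation}, arXiv:1103.0198.

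\bibitem{GHL} L. Gauckler, E. Hairer, C. Lubich, \emph{Energy separation in oscillatory Hamiltonian systems without any non-resonance condition}, arXiv:1205.2070.

\bibitem{GMW} R. H. Goodman, J. L. Marzuola, M. I. Weinstein, \emph{Self-trapping and Josephson tunneling solutions to the nonlinear Schr\"odinger/Gross--Pitaevskii equation}, arXiv:1311.6715.

\bibitem{HS} B. Helffer, J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

\bibitem{JCC} D. M. Jezek, P. Capuzzi, H. M. Cataldo, \emph{Two-mode effective interaction in a double-well condensate}, arXiv:1305.5280.

\bibitem{MW} J. L. Marzuola, M. I. Weinstein, \emph{Long time dynamics near the symmetry breaking bifurcation for nonlinear Schr\"odinger/Gross--Pitaevskii equations}, arXiv:0912.1706.

\bibitem{PP} D. E. Pelinovsky, T. V. Phan, \emph{Normal form for the symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation}, J. Differential Equations 253 (2012), 2796--2824.

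\bibitem{RSFS} S. Raghavan, A. Smerzi, S. Fantoni, S. R. Shenoy, \emph{Coherent oscillations between two weakly coupled Bose--Einstein condensates: Josephson effects, $\pi$ oscillations, and macroscopic quantum self-trapping}, Phys. Rev. A 59 (1999), 620--633.

\bibitem{S1} A. Sacchetti, \emph{Nonlinear time-dependent one-dimensional Schr\"odinger equation with double well potential}, SIAM J. Math. Anal. 35 (2004), 1160--1176; arXiv:math-ph/0212024.

\bibitem{S2} A. Sacchetti, \emph{Nonlinear double well Schr\"odinger equations in the semiclassical limit}, J. Stat. Phys. 119 (2005), 1347--1382.

\bibitem{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e A 38 (1983), 295--308.

\end{thebibliography}

\end{document}
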